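\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\xmid}{\;\middle|\;}

\numberwithin{equation}{section}

\begin{document}

\title[Point sets with few directions]
{Point sets with few directions over arbitrary fields with application to maximal affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
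A set of $q$ points in the affine plane over $\FF_q$ that determines fewer than $q/2$ directions is linear over a subfield.
This is a theorem of Blokhuis, Ball, Brouwer, Storme and Sz\H{o}nyi, completed by Ball.
We prove a version for sets of any size over any field.
A finite non-collinear set $U$ with at most $\frac37|U|+1$ directions lies in a coset of a vector space over a finite subfield that determines no further direction.
The constant $\frac37$ improves with the characteristic and tends to the optimal value $\frac12$.
It can be replaced by $\frac12$ in every characteristic if no line with a determined direction meets $U$ in a single point.
In particular we prove a conjecture of Fancsali, Sziklai and Tak\'ats on the linearity of maximal affine sets.
\end{abstract}

\subjclass[2020]{Primary 51E20; Secondary 11T06, 05B25}

\keywords{Direction problem, R\'edei polynomial, linear set, additive polynomial, logarithmic vector field}

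\maketitle
\tableofcontents

\section{Introduction}

Let $U$ be a finite set of points in the affine plane over a field $K$.
The points at infinity of the lines joining two points of $U$ form its set of directions $D(U)$.
R\'edei studied this set over finite fields by means of lacunary polynomials (see \cite{Red70}).
Over a prime field $\FF_p$ a non-collinear set of at most $p$ points satisfies
\begin{equation}\label{eq:redei}
|D(U)|\ge\frac{|U|+3}2.
\end{equation}
This is due to R\'edei and Megyesi for $|U|=p$ and to Sz\H{o}nyi in general (see \cite{Red70,Szo99}).
Bounds of this kind are used for blocking sets, for growth in affine groups (see \cite{Don21}) and for cliques in Paley graphs (see \cite{DSW21,Yip21}).

\smallskip

In general \eqref{eq:redei} fails.
Call a set \emph{$\FF_s$-linear} if it is a coset of a finite dimensional vector space over a finite subfield $\FF_s\subseteq K$.
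Such a set $W$ determines at most $(|W|-1)/(s-1)$ directions, and so does each of its subsets.
One expects that this accounts for the failure of \eqref{eq:redei}.
For sets of exactly $q$ points over $\FF_q$ it does (see \cite{BBBSS99,Bal03}).

\begin{thm}[Blokhuis--Ball--Brouwer--Storme--Sz\H{o}nyi, Ball]\label{thm:ball}
Let $U\subseteq\FF_q^2$ be a non-collinear set of $q$ points.
Let $s$ be the largest power of the characteristic that divides $|U\cap\ell|$ for all lines $\ell$ with direction in $D(U)$.
Then either $s=1$ and \eqref{eq:redei} holds, or $\FF_s\subseteq\FF_q$ and
\[
\frac qs+1\le|D(U)|\le\frac{q-1}{s-1}.
\]
If $s>2$, then $U$ is $\FF_s$-linear.
\end{thm}

The proof compares the R\'edei polynomial of $U$ with $X^q-X$, and so depends on $|U|=q$.
Sz\H{o}nyi reduced sets of slightly smaller size $|U|>q-\sqrt q/2$ with few directions to this case (see \cite{Szo96}).
For arbitrary $|U|<q$ Fancsali, Sziklai and Tak\'ats proved bounds on $|D(U)|$ in terms of $s$ and of a second power $t\ge s$ of the characteristic (see \cite{FST13}, and \cite{Don21} for further bounds).
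These bounds do not describe $U$.
The same authors call $U$ \emph{maximal} if every larger set determines more directions.
They conjecture that a maximal set with $t=s>2$ is $\FF_s$-linear (see \cite{FST13}).

\smallskip

In \S\ref{sec:main} we prove a structure theorem in which the size of $U$ and the field are unrelated.
It describes the \emph{hull}
\[
\ol U:=\set{w\in K^2\xmid D(U\cup\set w)=D(U)}.
\]
Note that $U$ is maximal if and only if $U=\ol U$.
We set $\varepsilon:=1/p$ if $K$ has odd characteristic $p$, $\varepsilon:=1/4$ in characteristic $2$, and $\varepsilon:=0$ in characteristic $0$.

\begin{thm}\label{thm:main}
Let $K$ be a field and let $U\subseteq K^2$ be a non-collinear set of $n$ points that determines $m$ directions.
Assume one of the following conditions.
\begin{enumerate}[(a)]
\item\label{it:a} $n\ge(2+\varepsilon)(m-1)$.
\item\label{it:b} $n\ge2(m-1)$ and no line with direction in $D(U)$ meets $U$ in exactly one point.
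\item\label{it:c} $U$ is a coset of an additive subgroup.
\end{enumerate}
Then $K$ has a finite subfield $\FF_s$ such that $\ol U$ is $\FF_s$-linear, $D(\ol U)=D(U)$ and
\[
\frac{|\ol U|}s+1\le m\le\frac{|\ol U|-1}{s-1}.
\]
Moreover some line meets $\ol U$ in exactly $s$ points.
\end{thm}

Condition~\ref{it:a} holds over every field if $m\le\frac37n+1$.
The inequality $n\ge2(m-1)$ is the negation of \eqref{eq:redei}, and in every characteristic the conclusion fails for certain sets with $n=2m-3$ (see Remark~\ref{rmk:sharp}).

The proof uses a vector field that is tangent to the lines dual to the points of $U$.
Since its degree is small compared to $n$, it solves the inviscid Burgers equation and gives rise to a $p$th power.
We extract the root, differentiate once more, and deduce that the vector field is defined by an additive polynomial.

\smallskip

In \S\ref{sec:app} we extend Theorem~\ref{thm:main} to all dimensions and apply it to maximal sets, linear sets and ratio sets.
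In particular we obtain the conjecture of Fancsali, Sziklai and Tak\'ats.
Its hypothesis $t=s$ is not needed.

\begin{thm}\label{thm:fst}
Let $K$ be a field of characteristic $p>0$ and let $U\subseteq K^2$ be a finite non-collinear maximal set.
Let $s$ be the largest power of $p$ that divides $|U\cap\ell|$ for all lines $\ell$ with direction in $D(U)$.
If $s>2$, then $\FF_s\subseteq K$ and $U$ is $\FF_s$-linear.
\end{thm}

We do not know whether $\varepsilon$ can be replaced by $0$ in positive characteristic.
It is needed only in Proposition~\ref{prp:critical}.

\section{Linearity of the hull}\label{sec:main}

Throughout this section $U\subseteq K^2$ is finite and non-collinear, $D:=D(U)$, $n:=|U|$ and $m:=|D|$.
Thus $n,m\ge3$.

Any $w\in\ol U$ lies on two distinct lines that meet $U$ and have direction in $D$.
It follows that $\ol U$ is finite and does not change under field extension.
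If $\ol U$ is $\FF_s$-linear over an extension of $K$, then $\FF_s\subseteq K$.
We may therefore assume that $K$ is algebraically closed.
We choose affine coordinates $a,b$ such that $0\in U$ and the vertical direction is not in $D$.
Then $D\subseteq K$ is a set of slopes.

\begin{ntn}
We set $L:=K(Y)$ and
\[
z:=aY-b\colon K^2\to L,\qquad\Delta:=\prod_{y\in D}(Y-y).
\]
Values of functions at a point $u$ are written $a_u$, $b_u$, $z_u$.
The map $z$ is additive and injective.
If $u\ne v$ in $U$ span a line of slope $y$, then
\begin{equation}\label{eq:diff}
z_u-z_v=(a_u-a_v)(Y-y),\qquad a_u\ne a_v.
\end{equation}
For $y\in K$ the non-empty sets $C_x:=\set{u\in U\xmid z_u(y)=x}$ are the \emph{$y$-classes}.
They are the intersections of $U$ with lines of slope $y$.
Subscripts $X$ and $Y$ denote partial derivatives and a prime denotes the derivative on $L$.
The degree of an element of $L[X]$ is its degree in $X$.
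\end{ntn}

\subsection{Interpolation}

Any function $\phi\colon U\to L$ equals $P(z)$ for a unique $P\in L[X]$ of degree less than $n$.
We call $P$ the \emph{polynomial of $\phi$} and $\deg P$ the \emph{degree of $\phi$}.

Suppose that the values of $\phi$ are polynomials in $Y$ of degree at most $e$.
By \eqref{eq:diff} all denominators $z_u-z_v$ in Lagrange's formula
\[
P=\sum_{u\in U}\phi_u\prod_{v\ne u}\frac{X-z_v}{z_u-z_v}=\sum_jP_jX^j
\]
have degree one in $Y$.
Hence the rational functions $P_j\in L$ satisfy
\begin{equation}\label{eq:lagrange}
\deg_YP_j\le e-j.
\end{equation}

\begin{lem}\label{lem:interpolation}
Let $\phi\colon U\to K$ have polynomial $P$.
For $y\in D$ let $e_y\ge0$ be such that $\phi$ agrees on each $y$-class with a polynomial in $a$ of degree at most $e_y$.
Then $P\cdot\prod_{y\in D}(Y-y)^{e_y}$ lies in $K[X,Y]$ and has total degree at most $\sum_{y\in D}e_y$.
\end{lem}

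\begin{proof}
For $y\in K\setminus D$ all $y$-classes are singletons and we set $e_y:=0$.
Let $\OO\subseteq L$ be the local ring at any $y\in K$.
On a $y$-class $C_x$ we have $(Y-y)a=z-x$.
So $(Y-y)^{e_y}\phi$ is given on $C_x$ by a polynomial in $z$ over $\OO$.
By \eqref{eq:diff} the polynomials $\prod_{u\in C_x}(X-z_u)$ are pairwise comaximal in $\OO[X]$.
The Chinese Remainder Theorem and division by their monic product give $(Y-y)^{e_y}P\in\OO[X]$.
This proves the first claim, and \eqref{eq:lagrange} gives the second.
\end{proof}

\begin{dfn}
We denote by $G\in L[X]$ the polynomial of $a$ and set
\[
k:=\deg G,\qquad g:=\Delta G,\qquad\theta:=\partial_Y+G\partial_X.
\]
\end{dfn}

Since $z'=a=G(z)$, every $P\in L[X]$ satisfies
\begin{equation}\label{eq:chain}
P(z)'=(\theta P)(z)\quad\text{on }U.
\end{equation}

\begin{lem}\label{lem:G}
The following statements hold.
\begin{enumerate}[(i)]
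\item\label{it:G1} $g-XY^{m-1}$ lies in $K[X,Y]$ and has total degree at most $m-1$.
\item\label{it:G2} $2\le k\le m-1$.
\item\label{it:G3} If $y\in D$ and $C_x$ is a $y$-class, then $g(x,y)=0$. If $|C_x|\ge2$, then $g_X(x,y)=\Delta'(y)$.
\item\label{it:G4} For each $y\in D$ the number of $y$-classes is at most $k$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:interpolation} $g\in K[X,Y]$.
As $g-XY^{m-1}$ is the polynomial of the function $a(\Delta-Y^m)+bY^{m-1}$, part~\ref{it:G1} follows from \eqref{eq:lagrange}.
It implies $k\le m-1$.

If $u\ne v$ in $U$ span a line of slope $y$, then by \eqref{eq:diff}
\begin{equation}\label{eq:quotient}
\frac{g(z_u)-g(z_v)}{z_u-z_v}=\frac\Delta{Y-y}.
\end{equation}
For $k\le1$ the left hand side would not depend on $u$ and $v$, in contradiction to $m\ge3$.
This proves \ref{it:G2}.
Setting $Y=y$ in $g(z)=a\Delta$ and in \eqref{eq:quotient} gives \ref{it:G3}.
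Since $\Delta'(y)\ne0$, it follows that $g(X,y)\ne0$ for all $y\in D$, and hence \ref{it:G4}.
\end{proof}

\begin{rmk}
The lines $X=z_u$, $u\in U$, and $Y=y$, $y\in D$, form a supersolvable arrangement and $\Delta\theta$ is a logarithmic vector field along it.
The bound $k\le m-1$ is a form of the freeness of such arrangements (see \cite{JT84}).
The polynomial $\theta G$ used below is the first extactic polynomial of $\theta$, a standard tool for counting invariant lines (see \cite{Per01}).
For $U\subseteq\FF_q^2$ the remainder of $X^q$ modulo the R\'edei polynomial $\prod_u(X-z_u)$ is $X+(Y^q-Y)G$.
This remainder and the extraction of roots from it underlie \cite{BBBSS99,Bal03,FST13}.
\end{rmk}

\subsection{The Burgers equation}\label{ssec:burgers}

From here to the end of \S\ref{ssec:periods} we assume that $n\ge2(m-1)$.
In particular $n\ge2k$.

\begin{lem}\label{lem:burgers}
The field $K$ has characteristic $p>0$, the polynomial $\Delta'$ is monic of degree $m-1$, and $G_X=c:=\Delta'/\Delta$.
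The elements
\[
\Lambda:=Y-\frac1c=\frac{Y\Delta'-\Delta}{\Delta'}\in L,\qquad H:=X-\frac Gc=\frac{X\Delta'-g}{\Delta'}\in L[X]
\]
are $p$th powers, and $H(z)=a\Lambda-b$ on $U$.
\end{lem}

\begin{proof}
By \eqref{eq:chain} $(\theta G)(z)=a'=0$ on $U$.
Since $\deg\theta G\le2k-1<n$, this gives
\begin{equation}\label{eq:burgers}
G_Y+GG_X=0.
\end{equation}
Comparing degrees shows that $G_X\in L$.
As $k\ge2$, the characteristic is positive.
By Lemma~\ref{lem:G} $g_X\in K[Y]$ is monic of degree $m-1$ and agrees with $\Delta'$ at the $m$ points of $D$.
Hence $g_X=\Delta'$ and $G_X=c$.

Now \eqref{eq:burgers} reads $G_Y=-cG$ and its derivative in $X$ reads $c'=-c^2$.
It follows that $\Lambda'=0$ and $H_X=H_Y=0$.
Since $K$ is perfect, $\Lambda$ and $H$ are $p$th powers.
Finally $H(z)=aY-b-a/c=a\Lambda-b$.
\end{proof}

\begin{ntn}
Let $t\ge p$ be the largest power of $p$ such that $\Lambda=\lambda^t$ and $H=h^t$ for some $\lambda\in L$ and $h\in L[X]$.
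We set
\[
\alpha:=a^{1/t},\qquad\beta:=b^{1/t},\qquad\kappa:=\deg h=\frac kt,\qquad\mu:=\frac{m-1}t.
\]
\end{ntn}

The fraction defining $\Lambda$ is in lowest terms.
So $\Delta'=\delta^t$ for some $\delta\in K[Y]$ without zeros in $D$.
By Lemmas~\ref{lem:G}.\ref{it:G1} and \ref{lem:burgers} the polynomial $(\delta h)^t=X\Delta'-g$ has total degree at most $m-1$.
Therefore
\begin{equation}\label{eq:total}
\delta h\in K[X,Y]\text{ has total degree at most }\mu.
\end{equation}
In particular $\lambda$ and the coefficients of $h$ are regular at every $y\in D$.
By Lemma~\ref{lem:burgers}
\begin{equation}\label{eq:root}
h(z)=\alpha\lambda-\beta\quad\text{on }U.
\end{equation}
We expand
\[
h(X+\xi,Y+\eta)=\sum_{i,j}h_{i,j}\,\xi^i\eta^j,\qquad\lambda(Y+\eta)=\sum_e\lambda_e\eta^e,
\]
where $h_{i,j}\in L[X]$ has degree at most $\kappa-i$.
Substituting $Y+\eta$ for $Y$ turns $z$ into $z+a\eta$.
So \eqref{eq:root} yields
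\begin{equation}\label{eq:taylor}
\sum_{i+j=e}h_{i,j}(z)\,a^i=\lambda_e\alpha\quad\text{on }U\text{ for all }e\ge1.
\end{equation}
For $e=1$ this reads
\begin{equation}\label{eq:first}
h_Y(z)+h_X(z)\,a=\lambda'\alpha.
\end{equation}
These identities can be evaluated at $Y=y$ for every $y\in D$.

\begin{lem}\label{lem:derivatives}
We have $\lambda'\ne0$ and $h_X\ne0$.
If $n\ge2k+\kappa$, then $h_{2,0}=0$.
\end{lem}

\begin{proof}
Suppose that $\lambda'=0$.
Then $h_Y+h_XG=0$ by \eqref{eq:first}, since its degree is less than $2k\le n$.
As $\deg h_Y<k$, this forces $h_X=h_Y=0$.
Then $\lambda$ and $h$ are $p$th powers, contrary to the choice of $t$.

Suppose that $h_X=0$.
Then $G=(h_Y/\lambda')^t$ by \eqref{eq:first}, since both sides have degree at most $k$.
This contradicts $G_X\ne0$.

Eliminating $\alpha$ from \eqref{eq:taylor} for $e=1,2$ shows that all $z_u$ are roots of
\[
h_{2,0}G^2+h_{1,1}G+h_{0,2}-\frac{\lambda_2}{\lambda'}(h_Y+h_XG).
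\]
This polynomial has degree at most $2k+\kappa-2$ and hence vanishes if $n\ge2k+\kappa$.
All terms but the first have degree less than $2k$, so $h_{2,0}=0$.
\end{proof}

\subsection{Critical directions}

The aim of this subsection is to show that $h_X$ does not depend on $X$.

\begin{dfn}
We call $y\in D$ \emph{critical} if $\lambda'(y)=0$.
We denote by $r$ the number of critical directions.
\end{dfn}

\begin{prp}\label{prp:critical}
Assume condition~\ref{it:a} or \ref{it:b} of Theorem~\ref{thm:main}.
Then $h_X(X,y)$ is the zero polynomial for every critical $y$.
In particular $0\le\deg h_X\le\mu-1-r$.
\end{prp}

\begin{proof}
Suppose that $y$ is critical and $h_X(X,y)\ne0$.
For a $y$-class $C_x$ let $\nu_x$ be the order of vanishing of $h_X(X,y)$ at $x$.
Then
\begin{equation}\label{eq:orders}
\sum_x\nu_x<\kappa.
\end{equation}
If $\nu_x=0$, then \eqref{eq:first} at $Y=y$ determines the value of $a$ on $C_x$, and hence $|C_x|=1$.

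Let $\nu_x\ge1$ and set $e:=\nu_x+1$.
Since $h(X,y)=\sum_ih_{i,0}(x,y)(X-x)^i$, we have
\begin{equation}\label{eq:leading}
p\nmid e,\qquad h_{e,0}(x,y)\ne0.
\end{equation}
By \eqref{eq:taylor} the values of $a$ on $C_x$ are roots of
\[
\Bigl(\sum_{i+j=e}h_{i,j}(x,y)\,T^i\Bigr)^t-\lambda_e(y)^t\,T\in K[T].
\]
This polynomial has degree $te$ by \eqref{eq:leading}, and so
\begin{equation}\label{eq:class}
|C_x|\le t(\nu_x+1).
\end{equation}

Under condition~\ref{it:b} no class is a singleton, so all $\nu_x$ are positive.
Then \eqref{eq:orders} and \eqref{eq:class} give $n\le2t\sum_x\nu_x<2k$, a contradiction.

Now assume condition~\ref{it:a}.
Let $\nu\ge1$ be a lower bound for the positive $\nu_x$.
By Lemma~\ref{lem:G}.\ref{it:G4}, \eqref{eq:orders} and \eqref{eq:class}
\[
n-k\le\sum_x(|C_x|-1)\le\sum_x\nu_x\Bigl(t+\frac{t-1}\nu\Bigr)<k\Bigl(1+\frac{t-1}{t\nu}\Bigr).
\]
This contradicts $n\ge(2+\varepsilon)k$ as soon as $(t-1)/(t\nu)\le\varepsilon$.

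If $t=2$, then $p=2$ and every positive $\nu_x$ is even by \eqref{eq:leading}.
So we can take $\nu=2$, and $(t-1)/(t\nu)=1/4=\varepsilon$.

If $t>2$, then $t\ge1/\varepsilon$ and hence $n\ge2k+\kappa$.
By Lemma~\ref{lem:derivatives}
\[
0=h_{2,0}(X,y)=\sum_i\binom i2h_{i,0}(x,y)(X-x)^{i-2}.
\]
With \eqref{eq:leading} it follows that $p$ divides $\binom e2$ but not $e$.
Thus $\nu_x=e-1$ is divisible by $p$, and by $4$ if $p=2$.
So we can take $\nu=1/\varepsilon$.
This proves the first claim.

By \eqref{eq:total} and Lemma~\ref{lem:derivatives} $\delta h_X$ is a non-zero polynomial of total degree at most $\mu-1$.
It is divisible by $Y-y$ for each critical $y$, which gives the second claim.
\end{proof}

At a critical direction the polynomial of $a^t$ may have a pole of order up to $t$.
Proposition~\ref{prp:critical} provides a zero of $h_X^t$ that compensates for it.

\begin{prp}\label{prp:constant}
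Assume condition~\ref{it:a} or \ref{it:b} of Theorem~\ref{thm:main}.
Then $h_X\in L$.
\end{prp}

\begin{proof}
The $t$th power of \eqref{eq:first} is
\begin{equation}\label{eq:power}
h_Y(z)^t+h_X(z)^t\,a^t=(\lambda')^t\,a.
\end{equation}
Let $y\in D$ be non-critical, let $C_x$ be a $y$-class, and evaluate \eqref{eq:power} at $Y=y$.
If $h_X(x,y)=0$, then $C_x$ is a singleton.
Otherwise we can solve for $a^t$.
In both cases $a^t$ agrees on $C_x$ with a polynomial in $a$ of degree at most one.

So Lemma~\ref{lem:interpolation} applies to $a^t$ with $e_y=t$ for critical $y$ and $e_y=1$ for all other $y\in D$.
The polynomial $P$ of $a^t$ therefore has degree at most $m+(t-1)r$.
By Proposition~\ref{prp:critical}
\[
\deg(h_X^tP)\le t(\mu-1-r)+m+(t-1)r=2m-1-t-r<2(m-1)\le n.
\]
Hence \eqref{eq:power} lifts to an identity
\[
h_Y^t+h_X^tP=(\lambda')^tG
\]
in $L[X]$.
Its derivative in $X$ is $h_X^tP_X=(\lambda')^tc$.
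The right hand side is a non-zero element of $L$, so $h_X$ is a unit of $L[X]$.
\end{proof}

\subsection{Periods and additivity}\label{ssec:periods}

A polynomial in $L[X]$ is \emph{additive} if it involves only the monomials $X^{p^i}$.
We use two standard facts about a finite additive subgroup $Z\subseteq L$ (see \cite[Ch.~1]{Gos96}).
The polynomial $\prod_{\zeta\in Z}(X-\zeta)$ is additive.
Every additive map $Z\to L$ is given by an additive polynomial of degree less than $|Z|$.

\begin{dfn}
We call $w\in K^2$ a \emph{period} if $G(X+z_w)=G(X)+a_w$.
\end{dfn}

The periods form an additive group.

\begin{lem}\label{lem:period}
Assume that $h_X\in L$.
Then every non-critical $y\in D$ is the slope of a non-zero period.
\end{lem}

\begin{proof}
Let $w=u-v$ for two distinct points of a $y$-class.
Subtracting \eqref{eq:first} for $u$ and $v$ at $Y=y$ and raising to the power $t$ gives
\[
h_X(y)^t\,a_w^t=\lambda'(y)^t\,a_w.
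\]
As $\lambda'(y)\ne0$ and $w=a_w\cdot(1,y)$, there are at most $t-1$ such vectors $w$.
By Lemma~\ref{lem:G}.\ref{it:G4} and the Cauchy--Schwarz inequality the number of pairs $(u,v)$ is
\[
\sum_x|C_x|^2-n\ge\frac{n^2}k-n\ge2k.
\]
So for some $w\ne0$ of slope $y$ there are at least $2k/(t-1)>\kappa$ points $v\in U$ with $v+w\in U$.

The functions $z$, $\alpha$ and $\beta$ are additive on $K^2$.
By \eqref{eq:root} each of these $z_v$ is therefore a root of
\[
h(X+z_w)-h(X)-(\alpha_w\lambda-\beta_w).
\]
This polynomial has degree at most $\kappa$ and hence vanishes.
So $H(X+z_w)=H(X)+a_w\Lambda-b_w$.
Since $G=c(X-H)$, it follows that
\[
G(X+z_w)-G(X)=c\,a_w(Y-\Lambda)=a_w.\qedhere
\]
\end{proof}

\begin{prp}\label{prp:additive}
Assume condition~\ref{it:a} or \ref{it:b} of Theorem~\ref{thm:main}.
Then $G$ is additive.
\end{prp}

\begin{proof}
By Proposition~\ref{prp:constant} and Lemma~\ref{lem:period} we can choose a non-zero period for each non-critical direction.
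These generate a finite group $V$ of periods.
By Proposition~\ref{prp:critical} $r<\mu\le(m-1)/2$, and so
\[
|V|>m-r>k/2.
\]
Set $E:=\prod_{w\in V}(X-z_w)$.
Let $G_0$ be the additive polynomial of degree less than $|V|$ with $G_0(z_w)=a_w$ for all $w\in V$.
Then $G-G_0$ is invariant under the translations $X\mapsto X+z_w$, $w\in V$, and is therefore a polynomial in $E$.
Its degree is less than $2\deg E$.
It vanishes at $X=0$ because $0\in U$.
So $G-G_0$ is an $L$-multiple of the additive polynomial $E$.
\end{proof}

\subsection{The field of linearity}

We now drop the assumption $n\ge2(m-1)$ and draw the consequences of additivity in characteristic $p>0$.

\begin{lem}\label{lem:hull}
Assume that $n\ge m$ and that $G$ is additive.
Then
\[
\ol U=\set{w\in K^2\xmid G(z_w)=a_w}
\]
is a group and $D(\ol U)=D$.
\end{lem}

\begin{proof}
The right hand side is a group $W$ that contains $U$.
Let $0\ne w\in W$.
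Since $X$ divides $g$, Lemma~\ref{lem:G}.\ref{it:G1} shows that the coefficient of $Y^{m-1}$ in $g$ is $X$.
If $a_w=0$, then $g(-b_w,Y)=0$ and hence $b_w=0$.
So $a_w\ne0$ and $w$ has a slope $y\in K$, with $z_w(y)=0$.
Setting $Y=y$ in $g(z_w)=a_w\Delta$ gives $\Delta(y)=0$.
Thus $D(W)=D$ and $W\subseteq\ol U$.

Conversely let $w\in\ol U$.
By Lemma~\ref{lem:G}.\ref{it:G2} the polynomial of $a$ on $U\cup\set w$ has degree at most $m-1<n$.
So it equals $G$, and $w\in W$.
\end{proof}

\begin{prp}\label{prp:field}
Assume that $U$ is a group.
Then there is a power $s>1$ of $p$ such that $G$ involves only the monomials $X^{s^i}$ and $n\le sk$.
\end{prp}

\begin{proof}
We identify functions $U\to L$ with their polynomials.
Additive functions correspond to additive polynomials.
Let $N$ be the $K$-vector space of additive functions $U\to K$ of degree at most $k$, and let $N_L$ be its $L$-span.
Then $\dim_LN_L=\dim_KN$.
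Both $a$ and $b=aY-z$ lie in $N$, so $G$ and $X$ lie in $N_L$.

Let $s>1$ be minimal such that $X^s$ occurs in an element of $N_L$.
It exists because $k\ge2$.
Then
\[
N_L=LX\oplus N',\qquad N':=N_L\cap L[X^s].
\]
Let $M:=\set{\phi^{1/s}\xmid\phi\in N}$.
This is a $K$-vector space of additive functions $U\to K$ of the same dimension as $N$.
Its $L$-span $M_L$ is stable under differentiation of values.

The elements $1,Y,\dots,Y^{s-1}$ form a basis of $L$ over $L^s$.
So any $\chi\in N'$ can be written uniquely as
\begin{equation}\label{eq:components}
\chi=\sum_{j=0}^{s-1}Y^j\psi_j^s
\end{equation}
with additive polynomials $\psi_j\in L[X]$ of degree at most $(\deg\chi)/s$.
On the other hand write $\chi=\sum_il_i\phi_i$ with $\phi_i\in N$ and $l_i=\sum_jY^jl_{i,j}^s\in L$.
Comparing components of the values gives $\psi_j=\sum_il_{i,j}\phi_i^{1/s}\in M_L$.

Let $M'\subseteq M_L$ be the span of all $\psi_j$ obtained in this way.
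Its elements have degree at most $k/s$.
The span of the $s$th powers of a basis of $M'$ contains $N'$, so $M'$ has codimension at most one in $M_L$.
By the choice of $s$ some $\psi\in M'$ involves the monomial $X$.
By \eqref{eq:chain} $\theta\psi=\psi_Y+\psi_XG$ lies in $M_L$, and it has degree exactly $k$.
Hence $M_L=M'\oplus L\,\theta\psi$ consists of functions of degree at most $k$.
This means that $M\subseteq N$, and $M=N$ by dimension.

Now all $\psi_j$ in \eqref{eq:components} lie in $N_L$.
By induction on the degree every element of $N_L$ involves only the monomials $X^{s^i}$.
This applies to $G$.
Finally $a\in M$ means that the polynomial $P$ of $a^s$ has degree at most $k$.
Then $G^s-P$ has degree $sk$ and vanishes at all $z_u$, so $n\le sk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under condition~\ref{it:a} or \ref{it:b} the characteristic is positive by Lemma~\ref{lem:burgers}, $G$ is additive by Proposition~\ref{prp:additive}, and $n\ge2(m-1)\ge m$.
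Under condition~\ref{it:c} $U$ is a non-trivial finite group and $a$ is additive on it.
So again the characteristic is positive and $G$ is additive.
Here $n\ge m$ because every direction is that of a non-zero element of $U$.

By Lemma~\ref{lem:hull} $\ol U$ is a finite group with $D(\ol U)=D$, and $G$ is also the polynomial of $a$ on $\ol U$.
Let $s$ be given by Proposition~\ref{prp:field} for $\ol U$.
Then $G$ is $\FF_s$-linear and $k$ is a power of $s$.
By Lemma~\ref{lem:hull} $\ol U$ is an $\FF_s$-vector space.
As $k<|\ol U|\le sk$, it has $sk$ elements.

The lower bound for $m$ is now Lemma~\ref{lem:G}.\ref{it:G2}.
Each of the $m$ lines through $0$ with direction in $D$ meets $\ol U$ in a non-zero $\FF_s$-subspace, which gives the upper bound.
If all these subspaces had dimension at least two, then $(s^2-1)m\le sk-1$, in contradiction to $m>k$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
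The following example goes back to Megyesi (see \cite{Red70}).
Let $S\subseteq K^*$ be a finite subgroup such that $S\cup\set0$ is not a field, and set
\[
U:=\set{(0,0)}\cup(S\times\set0)\cup(\set0\times S).
\]
Then $D(U)=-S\cup\set{0,\infty}$ and $n=2|S|+1=2m-3$.
The additive group generated by $U$ determines every slope in the ring generated by $S$, and hence more directions than $U$.
So the bound in condition~\ref{it:a} cannot be lowered below $2(m-1)$.
\end{rmk}

\section{Application to maximal sets and ratio sets}\label{sec:app}

In this section $K$ is again an arbitrary field.

\subsection{Higher dimension}

The set of directions and the hull of a finite set $U\subseteq K^d$ are defined as in the plane.
For sets of $q^j$ points over $\FF_q$ linearity results are due to Storme and Sziklai (see \cite{SS01}).
Since Theorem~\ref{thm:main} allows infinite fields, we can use a generic projection.

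\begin{cor}\label{cor:higher}
Theorem~\ref{thm:main} holds for finite non-collinear sets $U\subseteq K^d$ for all $d\ge2$.
\end{cor}

\begin{proof}
Let $K'$ be the field of rational functions over $K$ in the entries of a generic $2\times d$ matrix.
This matrix defines a $K$-linear map $\pi\colon K^d\to K'^2$.
It is injective, and two vectors are $K$-dependent if and only if their images are $K'$-dependent.
So $\pi(U)$ inherits the hypothesis with the same $n$ and $m$.
Its hull $W$ satisfies $\ol U=\pi^{-1}(W)$.

By Theorem~\ref{thm:main} $W$ is linear over a finite subfield $\FF_s$ of $K'$, which lies in $K$.
Hence $\ol U$ is $\FF_s$-linear and $D(\ol U)=D(U)$.
Then $|\ol U|\ge(s-1)m+1>|W|/s$ shows that $\pi(\ol U)=W$.
The remaining claims follow.
\end{proof}

\subsection{Maximal sets and linear sets}

\begin{proof}[Proof of Theorem~\ref{thm:fst}]
A line with direction in $D(U)$ that meets $U$ contains at least $s\ge3$ of its points.
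Counting along the $m$ such lines through one point of $U$ gives $n\ge2m+1$.
So condition~\ref{it:b} of Theorem~\ref{thm:main} holds.
By maximality $U=\ol U$ is linear over a subfield $\FF_{s'}\subseteq K$ and meets some line in exactly $s'$ points.
Every line with direction in $D(U)$ meets $U$ in a multiple of $s'$ points.
Hence $s=s'$.
\end{proof}

For a finite $\FF_q$-subspace $U\subseteq K^d$ the set $D(U)$ is known as a linear set in projective space.
The \emph{weight} of one of its points is the $\FF_q$-dimension of the intersection of $U$ with the corresponding line through $0$.
The following statement was proved by Csajb\'ok, Marino and Pepe for $K=\FF_{q^e}$ with $e\le q$ (see \cite{CMP24}).

\begin{cor}
Let $U\subseteq K^d$ be a finite non-collinear $\FF_q$-subspace such that $D(U)$ has no point of weight one.
Then there is a finite field $\FF_q\subsetneq\FF_s\subseteq K$ such that the $\FF_s$-span of $U$ has the same directions as $U$.
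\end{cor}

\begin{proof}
We apply Corollary~\ref{cor:higher} with condition~\ref{it:c}.
The $\FF_s$-span of $U$ lies in $\ol U$.
Some line $\ell$ through $0$ meets $\ol U$ in a one-dimensional $\FF_s$-space.
This space contains the $\FF_q$-space $U\cap\ell$ of dimension at least two, so $\FF_q\subsetneq\FF_s$.
\end{proof}

\subsection{Ratio sets and cliques}

For finite sets $A,B\subseteq K$ with at least two elements each we set
\[
Q(A,B):=\set{\frac{b_1-b_2}{a_1-a_2}\xmid a_1,a_2\in A,\ a_1\ne a_2,\ b_1,b_2\in B}.
\]
We denote by $V_A$ the additive group generated by $A-A$.

\begin{cor}\label{cor:ratio}
If $(2+\varepsilon)\,|Q(A,B)|\le|A|\,|B|$, then $V_A$ and $V_B$ are finite and $Q(V_A,V_B)=Q(A,B)$.
\end{cor}

\begin{proof}
The set $U=A\times B$ has $D(U)=Q(A,B)\cup\set\infty$ and satisfies condition~\ref{it:a} of Theorem~\ref{thm:main}.
So $\ol U$ contains a coset of $V_A\times V_B$ and has the same directions as $U$.
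\end{proof}

Let $S\subseteq K^*$ be a finite subgroup with $-1\in S$.
A set $A\subseteq K$ is a clique in the generalized Paley graph of $S$ if $A-A\subseteq S\cup\set0$.
For a proper subgroup $S$ of $\FF_p^*$ Hanson and Petridis showed that $|A|(|A|-1)\le|S|$ (see \cite{HP21}, and \cite{DSW21,Yip21} for the relation with directions).
Over other fields subfields can give larger cliques.

\begin{cor}
If a clique $A$ is maximal under inclusion and $|A|^2\ge(2+\varepsilon)(|S|+1)$, then $A$ is a coset of an additive subgroup of $K$.
\end{cor}

\begin{proof}
We have $Q(A,A)\subseteq S\cup\set0$, and hence $Q(V_A,V_A)\subseteq S\cup\set0$ by Corollary~\ref{cor:ratio}.
Since $V_A$ contains an element of $S$, it follows that $V_A\subseteq S\cup\set0$.
So $A+V_A$ is a clique, and it equals $A$ by maximality.
\end{proof}

\end{document}
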